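# Counting hard ball collisions with one angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy and Duarte proved that $n$ identical hard balls collide at most $n^{(5/2+\varepsilon)n}$ times, for large $n$, if at each collision all other pairs are more than $n^{-n}$ apart. We give a short, self-contained proof. It rests on the fact that the radial projection of the trajectory in configuration space has length at most $\pi$. The same induction proves their theorem on tight configurations. Their splitting-time theorem, with $100n^3$ improved to $5n^{3/2}$, and the finiteness theorem each take one more paragraph. An optional refinement lowers the collision bound to $513^n n^n$.

## 1. Introduction

### The model

We consider $n\ge2$ balls of equal masses and radius 1 in $\mathbb R^d$. Their centres $x_i(t)$ satisfy $|x_i-x_j|\ge2$. The velocities $v_i(t)$ are taken right-continuous and are constant between collisions. At a collision of balls $i$ and $j$ we have $|x_i-x_j|=2$, energy is conserved, and the velocities jump by

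$$\Delta v_i=-\Delta v_j=\lambda\,(x_i-x_j),\qquad \lambda>0. \tag{1}$$

A set $S$ of balls is *isolated* on a time interval $I$ if no ball of $S$ collides with a ball outside $S$ at a time in $I$. Intervals may be of any type, including unbounded ones. An isolated pair collides at most once, because afterwards its balls move apart along straight lines.

As in [BD], we assume that no ball ever touches two others at once. Near any given time the balls then form isolated pairs and singletons, so a bounded interval contains finitely many collisions.

Let $\Gamma_\rho(t)$ be the graph that joins $i$ and $j$ when $|x_i(t)-x_j(t)|\le2+\rho$. A set of balls is *$\rho$-connected* on $I$ if, for each $t\in I$, it lies in one component of $\Gamma_\rho(t)$.

### Known results

The total number of collisions is finite (Vaserstein [V], Galperin [G], Illner [I]). Burago, Ferleger and Kononenko [BFK] bounded it by $(32n^{3/2})^{n^2}$. For fixed $d$, Burdzy [B] improved this to $n^{(\frac32 5^d+\frac92+o(1))n}$. Examples with at least $2^{\lfloor n/2\rfloor}$ collisions are due to Burago and Ivanov [BI] for $d\ge3$ and to Qiu [Q] for $d=2$.

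Burdzy and Duarte [BD] proved the following four statements. The first is their main collision bound, and it does not follow from the unconditional bounds above.

**(A)** [BD, Theorem 1.2] Suppose that whenever two balls collide, the distance between any other pair of balls exceeds $n^{-n}$. Then for every $\varepsilon>0$ and all large $n$ there are at most $n^{5n/2+\varepsilon n}$ collisions. With $\rho\in(0,1)$ in place of $n^{-n}$, their Theorem 5.4 gives the bound $73^n(n!)^{3/2}(\log 5n)^n/\rho$.

**(B)** [BD, Theorem 1.3] Suppose that $\rho\le n^{-n}$, that $N\rho>n^{(3/2+\varepsilon)n}$, and that there are at least $N$ collisions. Then, for large $n$, some set of balls is $\rho$-connected on an interval $[t_1,t_2]$ and has more than $N\rho\,n^{-(3/2+o(1))n}$ collisions among its members there.

**(C)** [BD, Theorem 1.1] Write $x=(x_1,\dots,x_n)$, and suppose that $\sum v_i=0$ and $\sum|v_i|^2=1$. Then the balls can be divided into two non-empty sets that never collide with each other after time $100n^3|x(0)|$.

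**(D)** [BD, Theorem 2.1, reproving Vaserstein's theorem] The number of collisions is finite, even for unequal masses and radii.

I know of no later simplification of (A), (B) or (C). The paper [B] uses (C) as a black box.

### What is new

Call a pair $(S,I)$ a *$\rho$-cluster* if $S$ is isolated on $I$ and induces a connected subgraph of $\Gamma_\rho(t)$ for every $t\in I$. The cluster *covers* the collisions between balls of $S$ at times in $I$.

**Theorem 1.** *Let $0<\rho\le1$ and $F(n)=30^n(n!)^{3/2}$. All the collisions can be covered by at most $F(n)/\rho$ $\rho$-clusters.*

Statements (A) and (B) follow at once, since

$$F(n)<(30n^{3/2})^n=n^{(3/2+\log30/\log n)\,n}. \tag{2}$$

*Proof of (A).* Suppose that at each collision all other pairs are more than $\rho$ apart. At a collision time $\Gamma_\rho(t)$ has just one edge. So a cluster that covers a collision is an isolated pair, and it covers only that collision. Hence there are at most $F(n)/\rho$ collisions. For $\rho=n^{-n}$ and $n\ge30^{1/\varepsilon}$, this is less than $n^{5n/2+\varepsilon n}$ by (2). ∎

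*Proof of (B).* If there are at least $N$ collisions, some cluster $(S,I)$ covers at least $N\rho/F(n)$ of them. Choose $[t_1,t_2]\subset I$ containing at least that many, and use (2). This works for all $N>0$ and $\rho\le1$. ∎

The proof of (A) in [BD] uses the finiteness theorem (D), five lemmas on the trajectory and its free continuations, the splitting theorem (C), and a geometrically growing sequence of times. The proof of (B) there needs a second induction, which counts upcrossings. The proof in Section 2 replaces this chain by three short lemmas and one induction. It uses neither (C) nor (D), and it quotes no outside result.

Section 3 proves (D), and proves (C) with $5n^{3/2}$ in place of $100n^3$. Section 4, which is not needed for (A)–(D), shows that $F(n)$ can be replaced by $513^n$. All bounds are independent of $d$.

**Credit.** The virial monotonicity (3) below is classical [V, I], as is the bound on $|x-tv|$ in Section 3; see [D, §3] for an account. The monotonicity of the angle $\alpha$, the chain argument of Lemma 3, and the induction over subfamilies with separate cases for small and large $|x|$ all appear in [BD]. Radial projection onto a sphere goes back to Sinai's treatment of billiards in a polyhedral angle [S]. The simplification comes from cutting time according to the value of $\alpha$, which controls the motion of this projection.

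## 2. Proof of Theorem 1

Fix $\rho\in(0,1]$. Let $S$ be a set of $m\ge2$ balls that is isolated on $I$ and has at least one collision there. Its momentum and energy are constant on $I$, and its velocities are not all equal. Write $x=(x_i)_{i\in S}$ and $v=(v_i)_{i\in S}$, regarded as vectors in $\mathbb R^{md}$.

Passing to the centre-of-mass frame of $S$ and rescaling time takes clusters to clusters. So we may assume that, on $I$,

$$\sum_{i\in S}x_i=0,\qquad |v|=1.$$

Since $2\le|x_i-x_j|\le\sqrt2\,|x|$, we have $|x|>1$. Put

$$u=x/|x|,\qquad \alpha=\angle(x,v)\in[0,\pi].$$

Between collisions $x\cdot v$ has derivative 1. By (1), each collision increases it by $\lambda|x_i-x_j|^2$. Hence

$$x(t)\cdot v(t)-t\quad\text{is non-decreasing on } I. \tag{3}$$

**Lemma 2 (the angle).**

(a) *For $s\le t$ in $I$, we have $|u(t)-u(s)|\le\alpha(s)-\alpha(t)$. In particular, $\alpha$ is non-increasing.*

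(b) *If $s\in I$ and $|u_i(s)-u_j(s)|\ge g>0$, then balls $i$ and $j$ do not collide at any time $t\in I$ with $|\alpha(t)-\alpha(s)|\le g/4$ and $|x(t)|>4/g$.*

*Proof.* (a) By the triangle inequality we may assume that $s<t$ and that there is no collision in $(s,t)$. In the triangle with vertices $0$, $x(s)$, $x(t)$, the exterior angle at $x(s)$ is $\alpha(s)$ and the interior angle at $x(t)$ is $\alpha(t-)$. So

$$\angle(u(s),u(t))=\alpha(s)-\alpha(t-).$$

If the triangle is degenerate, both sides are zero, because $x$ never vanishes. A collision increases $x\cdot v$ and preserves $|x|$ and $|v|$, so $\alpha(t)\le\alpha(t-)$. A chord is no longer than its arc, and (a) follows.

(b) By (a), $|u_i(t)-u_j(t)|\ge g-2\cdot g/4=g/2$. Multiplying by $|x(t)|$ gives $|x_i(t)-x_j(t)|>2$. ∎

**Lemma 3 (a gap).** *For each $s\in I$ there is a partition of $S$ into non-empty sets $A$ and $B$ with $|u_i(s)-u_j(s)|\ge m^{-3/2}$ for all $i\in A$, $j\in B$.*

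*Proof.* Otherwise the graph joining $i$ and $j$ when $|u_i-u_j|<m^{-3/2}$ is connected, so $|u_i-u_j|<m^{-1/2}$ for all $i,j$. The $u_j$ have mean zero, so every $|u_i|<m^{-1/2}$. This contradicts $|u|=1$. ∎

**Lemma 4 (small configurations).** *For $r\ge1$, the set $J_r=\{t\in I:|x(t)|\le r\}$ is an interval, possibly empty. The collisions of $S$ during $J_r$ can be covered by at most $3mr/\rho$ clusters.*

*Proof.* By (3), $|x(t)|^2-t^2$ is convex. Hence $|x|^2$ is convex and $J_r$ is an interval. If $t\pm h\in J_r$, the convexity of $|x(t)|^2-t^2$ gives $0\le|x(t)|^2\le r^2-h^2$. So $J_r$ has length at most $2r$.

Cut $J_r$ into at most $4r/\rho+1\le5r/\rho$ intervals of length at most $\rho/2$. For each such interval $K$, join two balls of $S$ if they collide during $K$. All speeds are at most 1, so joined centres stay within $2+\rho$ of each other throughout $K$. Thus each component of this graph forms a cluster with $K$. At most $m/2$ components contain a collision. ∎

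**Proof of Theorem 1.** We show by induction on $m$ that if a set $S$ of $m$ balls is isolated on $I$, then its collisions during $I$ can be covered by at most $F(m)/\rho$ clusters. This is trivial if there are no collisions, and in particular if $m=1$. Otherwise normalize as above, and put

$$g=m^{-3/2},\qquad J=J_{4/g}.$$

By Lemma 4, at most $12m^{5/2}/\rho$ clusters are needed for the collisions during $J$.

Partition $[0,\pi]$ into $\lceil4\pi/g\rceil$ intervals of length at most $g/4$. Since $\alpha$ is monotone, their preimages are intervals that partition $I$. Removing $J$ cuts at most one of them in two. So $I\setminus J$ is a union of at most $4\pi/g+2\le14m^{3/2}$ intervals $K$, on each of which $\alpha$ varies by at most $g/4$ and $|x|>4/g$.

For each non-empty $K$, apply Lemma 3 at some $s\in K$. By Lemma 2(b), both $A$ and $B$ are isolated on $K$. By induction, each needs at most $F(m-1)/\rho$ clusters there. Since $6m\le30^{m-1}\le F(m-1)$, the total number of clusters is at most

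$$\frac{28m^{3/2}F(m-1)+12m^{5/2}}{\rho}\le\frac{30m^{3/2}F(m-1)}{\rho}=\frac{F(m)}{\rho}.\qquad∎$$

This completes the proofs of (A) and (B).

## 3. Splitting time and finiteness

**Theorem 5.** *Statement (C) holds with $5n^{3/2}|x(0)|$ in place of $100n^3|x(0)|$.*

*Proof.* Moving the origin to the centre of mass does not increase $|x(0)|$. So we may use the normalization of Section 2 for the set of all balls. Put $R=|x(0)|>1$, $g=n^{-3/2}$ and $T=5R/g$.

The vector $x-tv$ is constant between collisions. Its squared length $|x|^2-2t\,x\cdot v+t^2$ decreases at each collision with $t>0$. Hence $|x-tv|\le R$ for $t\ge0$. Taking components orthogonal and parallel to $v$, we get, for $t\ge T$,

$$|x|\sin\alpha\le R,\qquad |x|\cos\alpha\ge t-R\ge4R/g.$$

So on $[T,\infty)$ we have $|x|>4/g$ and $0\le\alpha\le\tan\alpha\le g/4$. By Lemma 2(b), the two sets given by Lemma 3 at time $T$ never collide with each other from then on. ∎

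*Proof of (D).* For masses $\mu_i$ and arbitrary radii, (1) becomes $\mu_i\Delta v_i=-\mu_j\Delta v_j=\lambda(x_i-x_j)$. Use the inner product $\sum\mu_i\,a_i\cdot b_i$ on configuration space, and normalize so that $\sum\mu_ix_i=0$ and $|v|=1$. Then $x\neq0$, and (3) and Lemma 2(a) hold with the same proofs.

We show by induction on $|S|$ that a set $S$ isolated on $[t_0,\infty)$ has finitely many collisions there. We may assume that it has at least one. Since $\alpha$ is monotone and bounded, Lemma 2(a) shows that $u(t)$ converges to a unit vector $w$ as $t\to\infty$. As $\sum\mu_iw_i=0$, the $w_i$ are not all equal. By (3), $|x|\ge x\cdot v\to\infty$, so $|x_i-x_j|\to\infty$ whenever $w_i\ne w_j$.

The classes of balls with equal $w_i$ are therefore proper subsets of $S$ that are isolated after some finite time. Only finitely many collisions occur between $t_0$ and that time, and induction applies afterwards. Time reversal handles negative times. ∎

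## 4. A refinement: exponentially many clusters suffice

The factor $(n!)^{3/2}$ arises because we pay for a gap as small as $m^{-3/2}$ while assuming that only one ball splits off. In fact, a small gap is needed only when many balls split off.

**Lemma 6.** *Let $m\ge2$, and let $u_1,\dots,u_m\in\mathbb R^d$ satisfy $\sum u_i=0$ and $\sum|u_i|^2=1$. Put $g_k=2^{-k-2}$. For some $k\in\{1,\dots,m-1\}$, the indices can be partitioned into parts of size at most $m-k$ so that $|u_i-u_j|\ge g_k$ whenever $i$ and $j$ lie in different parts.*

*Proof.* Suppose not, and let $h=\lceil m/2\rceil$. Since $k=h$ fails, the graph joining $i$ and $j$ when $|u_i-u_j|<g_h$ has a component with more than $m-h$ points. Let $p$ be one of these points. Renumber so that the distances $r_i=|u_i-p|$ are non-increasing in $i$. Then $r_i\le mg_h$ for all $i\ge h$.

For $1\le k<h$ we have $r_k-r_{k+1}<g_k$. Otherwise $\{1,\dots,k\}$ and $\{k+1,\dots,m\}$ would form a partition of the required kind, since $k\le m-k$. Summing these inequalities gives $r_i\le2g_i+mg_h$ for every $i$.

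Using $\sum u_i=0$ and $m^3\le4\cdot2^m$, we reach the contradiction

$$1\le\Big(\sum_{i=1}^m r_i^2\Big)^{1/2}\le2\sum_{i=1}^m g_i+m^{3/2}g_h<\frac12+\frac12.\qquad∎$$

**Theorem 7.** *Theorem 1 holds with $F(n)=513^n$. Consequently, for $0<\rho\le1$:*

- *if at each collision all other pairs are more than $\rho$ apart, there are at most $513^n/\rho$ collisions;*
- *if there are at least $N$ collisions, some $\rho$-cluster covers at least $N\rho/513^n$ of them.*

*Proof.* Put $C=513$ and repeat the induction of Section 2, now with $J=J_r$ for $r=2^{m+3}$. Note that $r\ge4/g_k$ for all $k\le m-1$. By Lemma 4, the collisions during $J$ need at most $24m2^m/\rho\le C^{m-1}/\rho$ clusters.

For each $s\in I$, Lemma 6 applied to $u(s)$ gives an integer $k$ and a partition of $S$. Attach to $s$ the dyadic interval

$$\big[\,a2^{-k-4},\,(a+1)2^{-k-4}\big),\qquad a\in\mathbb Z,$$

that contains $\alpha(s)$. Its length is $g_k/4$.

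Only finitely many distinct intervals arise. Let $D_1,\dots,D_q$ be those that are maximal under inclusion. For each $D_\ell$, fix a time to which it is attached, with that time's integer $k_\ell$ and partition. The $D_\ell$ are disjoint, cover $\alpha(I)$, and lie in $[0,4)$. Hence

$$\sum_{\ell=1}^q2^{-k_\ell}\le64.$$

The set $\alpha^{-1}(D_\ell)\setminus J$ consists of at most two intervals. By Lemma 2(b), every part $P$ of the chosen partition is isolated on each of them. By induction, $P$ needs at most $C^{|P|}/\rho$ clusters on each.

Write $k=k_\ell$. The sequence $C^j/j$ is increasing, and $m/(m-k)\le k+1\le2^k$. Therefore

$$\sum_PC^{|P|}\le\frac{m}{m-k}\,C^{m-k}\le2^{-k}\Big(\frac4C\Big)^kC^m\le4\cdot2^{-k}C^{m-1}.$$

The total number of clusters is thus at most $(1+2\cdot4\cdot64)\,C^{m-1}/\rho=C^m/\rho$. The two consequences follow as in the proofs of (A) and (B). ∎

In particular, under the hypothesis of (A) there are at most $513^nn^n=n^{(1+o(1))n}$ collisions.
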